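\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{Poisson brackets of loops come from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the constructions of Goldman and Turaev for finitely presented torsion-free acylindrically hyperbolic groups. The group algebra has a non-zero quasi-Poisson bracket only for free products and closed orientable surface groups. Every non-zero Poisson bracket that expresses the bracket of two loops through their products is a multiple of the Goldman bracket of a surface.
\end{abstract}

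\maketitle

\section{Introduction}

The Atiyah--Bott Poisson brackets \cite{AB} on the moduli spaces of an oriented surface are induced, in all ranks at once, by Goldman's Lie bracket of loops \cite{Go2}. Crawley-Boevey \cite{Cb} isolated the property responsible for this: the bracket is induced in each variable by derivations of the group algebra. Turaev \cite{Tu} calls such operations braces. He constructs braces for quasi-surfaces, where the Jacobi identity acquires a correction term. This raises two questions. Which spaces have braces? Which of them have a Lie algebra of loops like Goldman's?

We answer both questions for the spaces whose fundamental group $\pi$ is finitely presented, torsion-free, and acylindrically hyperbolic. Among finitely presented torsion-free groups, the last condition holds for all non-trivial free products and all non-elementary hyperbolic and relatively hyperbolic groups. We show that non-zero braces in two or more variables exist only when $\pi$ is a free product or the group of a closed orientable surface. In the latter case the only such braces are the multiples of the Goldman bracket.

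Our main result concerns the braces whose value on two loops is a linear combination of products of these loops. If such a brace is a non-zero Lie bracket, then $\pi$ is the fundamental group of an oriented surface and the brace is a multiple of its Goldman bracket. For free products the surface is built from the Jacobi identity, which turns out to define a cyclic order on the space of ends of~$\pi$. We also show that on a free product all skew-symmetric braces of this kind, Lie or not, arise from Turaev's gates.

The closest earlier result known to us is due to Gadgil \cite{Gad}: a homotopy equivalence of compact oriented surfaces with boundary that preserves the Goldman bracket is homotopic to a homeomorphism. There the surfaces are given in advance. The relation of the Goldman bracket to derivations of the group algebra is due to Vaintrob \cite{Va} and to Kawazumi and Kuno \cite{KK}; for its relation to Fox derivatives see \cite{MT}. Like Chas and Gadgil \cite{CG}, we take high powers of loops to prevent cancellations. Our other tools are quasimorphisms, the Scott--Swarup decomposition, and the convergence group theorem.

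Sections~\ref{prelim} and~\ref{lox} develop the algebraic and geometric tools. The theorems are stated in Section~\ref{main} and proved in Sections~\ref{oneend}--\ref{orders}. The appendix deals with gates.

\section{Algebraic preliminaries}\label{prelim}

We work over $\CC$. The letter $\pi$ denotes a finitely generated torsion-free group, and $A=\CC[\pi]$. We write $x\sim y$ for conjugacy in $\pi$ and $Z(x)$ for the centralizer of~$x$. We fix a finite generating set and let $\Gamma$ be the Cayley graph, with edges from $g$ to $gs$ for the generators $s$.

\subsection{Braces}\label{braces}
We follow the terminology of \cite{Tu}. Let $a\mapsto |a|$ be the projection of $A$ onto $\check A=A/[A,A]$. The conjugacy classes form a basis of $\check A$. If $\pi=\pi_1(X)$, they are the free homotopy classes of loops in $X$. A derivation $d$ of $A$ induces an endomorphism $\check d$ of $\check A$, called a \emph{weak derivation}. Inner derivations induce zero. An \emph{$m$-brace} is a multilinear map $\mu:\check A^m\to\check A$ that is a weak derivation in each variable. We abbreviate $\mu(|x|,|y|)$ to $\mu(x,y)$. By \cite[Section 3]{Tu}, a brace induces tensor fields on the moduli spaces of $n$-dimensional representations of $\pi$ for all $n$.

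A \emph{Poisson brace} is a 2-brace that is a Lie bracket; this is an $H_0$-Poisson structure in the sense of \cite{Cb}. A \emph{quasi-Poisson pair} consists of a skew-symmetric 2-brace $\mu$ and a cyclically symmetric 3-brace $\nu$ such that the Jacobiator $J$ of $\mu$ satisfies $J(x,y,z)=\nu(x,y,z)-\nu(z,y,x)$. Every skew-symmetric 2-brace belongs to such a pair. Indeed, weak derivations are closed under commutators, so $J$ is an alternating 3-brace and we can take $\nu=J/2$.

A \emph{product brace} is a skew-symmetric 2-brace $\mu$ such that, for all $x,y\in\pi$, the element $\mu(x,y)$ is a linear combination of classes $|hy|$ with $h\sim x$. These are the classes of the loops obtained by joining $x$ and $y$ along a path.

\subsection{Coefficients of derivations}\label{coef}
The \emph{coefficients} of a derivation $d$ of $A$ are the functions $f_h:\pi\to\CC$ defined by
$$d(g)=\sum_{h\in\pi}f_h(g)\,hg .$$
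The Leibniz rule is equivalent to
\begin{equation}\label{coc}
f_h(gg')=f_h(g)+f_{g^{-1}hg}(g').
\end{equation}
It gives, for $n\ge1$,
\begin{equation}\label{power}
\check d\,|y^n|=n\sum_h f_h(y)\,|hy^n|.
\end{equation}
As $\pi$ is finitely generated, $f_h\ne0$ only for $h$ in finitely many conjugacy classes. Keeping only the coefficients with $h$ in a conjugacy class $C$, we obtain a derivation $d^C$, and $d=\sum_C d^C$. This is the usual decomposition by conjugacy classes, cf.\ \cite{Bu}. By \eqref{coc}, the derivation $d^C$ is determined by a single $f_h$ with $h\in C$. We say that $d$ is \emph{supported on} $C$ if $d=d^C$. We call $h\in C$ \emph{inessential} if all derivations supported on $C$ are inner.

A \emph{jump} of a function on the vertices of a graph is an edge whose endpoints have different values. By \eqref{coc}, the edge from $g$ to $gs$ is a jump of $f_h$ only if $f_{g^{-1}hg}(s)\neq0$. So the jumps of $f_h$ form finitely many $Z(h)$-orbits.

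\begin{lemma}\label{inner}
Suppose that $\pi$ is one-ended and $Z(h)$ is infinite cyclic. Then $f_h$ descends to a function with finitely many jumps on $Z(h)\backslash\Gamma$. If this function has the same value at all ends of $Z(h)\backslash\Gamma$, then $d^C$ is inner, where $C$ is the class of~$h$. In particular, if $Z(h)\backslash\Gamma$ has one end, then $h$ is inessential.
\end{lemma}

\begin{proof}
Let $z$ generate $Z(h)$. By \eqref{coc}, $f_h(zg)=f_h(z)+f_h(g)$. Let $N\subset\pi$ be a non-empty finite union of $Z(h)$-orbits containing the endpoints of all jumps. The locally finite graph $Z(h)\backslash\Gamma$ is infinite, so $\Gamma\setminus N$ has an infinite component $U$. Since $\Gamma$ is one-ended, infinitely many vertices of $N$ are adjacent to $U$. The function $f_h$ has the same value at all of them, and two of them lie in one orbit. Hence $f_h(z)=0$, which proves the first claim.

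Under the second assumption, $f_h$ equals a constant $\kappa$ outside finitely many cosets $Z(h)g$. Put $a=\sum (f_h(g)-\kappa)\,g^{-1}hg$, summing over the cosets. The derivation $g\mapsto ga-ag$ is supported on $C$ and has coefficient $f_h$ at $h$. So it equals $d^C$.
\end{proof}

\subsection{The Goldman bracket}\label{gold}
For a connected oriented surface $\Sigma$ with fundamental group $\pi$, the Goldman bracket $[-,-]_\Sigma$ is a Poisson product brace, see \cite{Go2}, \cite{KK}. Suppose that $\Sigma=\mathbb H^2/\pi$ and that $x\in\pi$ is a hyperbolic isometry. Pick a point $o\in\mathbb H^2$ lying on no axis. For $h\sim x$, put $\chi_h(g)=1$ if $go$ lies to the left of the axis of $h$, and $\chi_h(g)=0$ otherwise. Then $[x,-]_\Sigma$ is induced by the derivation supported on the class of $x$ with coefficients
\begin{equation}\label{goldcoef}
f_h(g)=[Z(x):\langle x\rangle]\,\big(\chi_h(g)-\chi_h(1)\big).
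\end{equation}
This is Goldman's definition, with the intersection points lifted to the segment $[o,go]$.

\subsection{Fox braces}\label{fox}
A \emph{Fox derivative} is a map $\partial:\pi\to A$ with $\partial(xy)=\partial(x)+x\partial(y)$. If $\partial(x)=\sum_g k_g\,g$, put $\Delta_\partial(x)=\sum_g k_g\,g^{-1}xg$. By \cite[Appendix]{Tu}, any Fox derivatives $\partial_1,\dots,\partial_m$ give an $m$-brace
\begin{equation}\label{foxbrace}
(x_1,\dots,x_m)\mapsto|\Delta_{\partial_1}(x_1)\cdots\Delta_{\partial_m}(x_m)|.
\end{equation}

\section{Loxodromic elements}\label{lox}

\subsection{Acylindrically hyperbolic groups}\label{ah}
A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic graph, see \cite{Os}. In this section we fix such an action of $\pi$ on a graph $S$, and a vertex $o$ of $S$. An element is \emph{elliptic} if its orbits are bounded, and \emph{loxodromic} if its orbits are quasi-geodesics. A \emph{quasimorphism} is a function $\varphi:\pi\to\RR$ with $\varphi(xy)-\varphi(x)-\varphi(y)$ bounded. It is \emph{homogeneous} if $\varphi(x^n)=n\varphi(x)$ for all $x$ and $n$; it is then a class function. Since $\pi$ is torsion-free, the standard facts take the following form.

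\begin{itemize}
\item[(H1)] Every element is elliptic or loxodromic. A subgroup containing a loxodromic element is cyclic or acylindrically hyperbolic \cite[Theorem 1.1]{Os}.
\item[(H2)] If $z$ is loxodromic, then $Z(z)$ is infinite cyclic and equals $Z(z^n)$ for all $n\ne0$. For each $\varepsilon$, the intersections of the $\varepsilon$-neighborhoods of $Z(z)o$ and $gZ(z)o$, where $g\notin Z(z)$, have uniformly bounded diameters \cite[Section 6.1]{DGO}.
\item[(H3)] Every cyclic subgroup meets one of its conjugates trivially \cite[Corollary 1.5]{Os}.
\item[(H4)] There is a non-zero homogeneous quasimorphism vanishing on all elliptic elements. One homogenizes a counting quasimorphism of \cite{BF}.
\end{itemize}

For loxodromic $z$ put $e(z)=[Z(z):\langle z\rangle]$. We call $z$ \emph{primitive} if $e(z)=1$.

\subsection{High powers}

\begin{lemma}\label{high}
Let $z$ be a primitive loxodromic element and let $r>0$. For all sufficiently large $n$ the following holds. If $a,b\in\pi$ move $o$ by at most $r$, then $az^n$ is loxodromic, and every $g$ with $g(az^n)g^{-1}=bz^n$ has the form $z^i(az^n)^j$. In particular, $az^n\sim bz^n$ if and only if $b=z^iaz^{-i}$ for some $i$.
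\end{lemma}

\begin{proof}
All bounds below are independent of $n,a,b,g$. Put $\Lambda=\langle z\rangle o$, $w=az^n$, and $w'=bz^n$. The geodesics $[w^{-1}o,o]$ and $[o,wo]$ lie in bounded neighborhoods of $\Lambda$ and $a\Lambda$, respectively. So by (H2) the Gromov product $(w^{-1}o\,|\,wo)_o$ is bounded for $a\notin\langle z\rangle$. It is also bounded for the finitely many admissible $a\in\langle z\rangle$, because $z$ is loxodromic. The length $D$ of $[o,wo]$ tends to infinity with $n$. By the local-to-global principle, for large $n$ the segments $w^j[w^{-1}o,o]$ form a quasi-geodesic $\gamma$ with bounded constants. Thus $w$ is loxodromic. Define $\gamma'$ from $w'$ in the same way.

The quasi-geodesics $g\gamma$ and $\gamma'$ have the same endpoints, so their Hausdorff distance is bounded. The segments of $\gamma'$ have length at least $D-2r$. Hence one of them contains a subsegment of length $D/3$ lying in a bounded neighborhood of $g[w^{-1}o,o]$. This subsegment is close to both $g\Lambda$ and $(w')^j\Lambda$ for some $j$. For large $n$, (H2) gives $gw^{-j}=(w')^{-j}g\in\langle z\rangle$.
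\end{proof}

Let $d$ be a derivation and let $y$ be loxodromic. The group $\langle y\rangle$ acts on $\pi$ by conjugation. It fixes $Z(y)$ pointwise and acts freely on the complement. For $h\notin Z(y)$, Formula \eqref{coc} gives
\begin{equation}\label{lambda}
\lambda_d(h,y):=\sum_{j\in\ZZ}f_{y^{-j}hy^j}(y)=\lim_{j\to\infty}\big(f_h(y^j)-f_h(y^{-j})\big).
\end{equation}

\begin{lemma}\label{vanish}
Let $d$ be a derivation and let $z$ be a primitive loxodromic element.

{\rm (a)} If $\check d\,|z^n|=0$ for infinitely many $n>0$, then this holds for all $n>0$, and $\lambda_d(h,z)=0$ for all $h\notin Z(z)$.

{\rm (b)} If for each $y\in\pi$ we have $\check d\,|yz^n|=0$ for infinitely many $n>0$, then $\check d=0$. In particular, a weak derivation vanishing on all loxodromic classes is zero.
\end{lemma}

\begin{proof}
Suppose that $a\in A$ and $|az^n|=0$ for infinitely many $n>0$. By Lemma~\ref{high}, the coefficients of $a$ sum to zero over each $\langle z\rangle$-orbit. Equivalently, $a=zbz^{-1}-b$ for some $b\in A$. Taking $a=d(z)z^{-1}$ and using \eqref{power}, we get (a), and also $d(z)=zb-bz$.

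In (b) we may therefore subtract an inner derivation and assume $d(z)=0$. Then $\check d\,|yz^n|=|d(y)z^n|$. Hence $d(y)=zb'z^{-1}-b'$ for some $b'\in A$, and $|d(y)|=0$. The last claim follows because $yz^n$ is loxodromic for large $n$.
\end{proof}

\subsection{Cyclic splittings}

\begin{lemma}\label{brooks}
If $\pi$ splits non-trivially over a cyclic subgroup, then there is a non-zero homogeneous quasimorphism vanishing on the vertex groups.
\end{lemma}

\begin{proof}
For an HNN extension take the exponent sum of the stable letter. For an amalgam we use Brooks' construction \cite{Br} on the Bass--Serre tree. By (H3), some segment has trivial pointwise stabilizer. Extend it to a segment with an odd number $\ge3$ of edges. Some $y\in\pi$ carries the first oriented edge to the last one, and the axis $\gamma$ of $y$ contains the segment. By periodicity, all long segments of $\gamma$ have trivial pointwise stabilizer.

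Let $\sigma\subset\gamma$ be a sufficiently long oriented segment. Suppose that $g$ carries $\sigma$ into $\gamma$ and reverses the direction. Then $yg^{-1}yg$ fixes a long segment of $\gamma$, so $g^{-1}yg=y^{-1}$. Thus $g$ reflects $\gamma$ and $g^2=1$, which is impossible.

Fix a vertex $p\in\gamma$. Let $\varphi(g)$ be the number of translates of $\sigma$ in the oriented segment $[p,gp]$ minus their number in $[gp,p]$. Since triangles are tripods, $\varphi$ is a quasimorphism. It is bounded on the vertex groups and grows linearly on the powers of $y$. Its homogenization has the required properties.
\end{proof}

\section{The main theorems}\label{main}

\subsection{Statements}
In this subsection $\pi$ is a finitely presented torsion-free acylindrically hyperbolic group.

\begin{theor}\label{thA}
{\rm (i)} If $\pi$ is a non-trivial free product, then $A$ has non-zero $m$-braces for all $m\ge2$, including a skew-symmetric 2-brace.

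{\rm (ii)} If $\pi$ is the fundamental group of a closed oriented surface $\Sigma$, then every 2-brace is a scalar multiple of $[-,-]_\Sigma$, and all $m$-braces with $m\ge3$ are zero.

{\rm (iii)} In all other cases, all $m$-braces with $m\ge2$ are zero.
\end{theor}

Part (i) is a direct application of \eqref{foxbrace}. Parts (ii) and (iii) assume neither symmetry nor the Jacobi identity. We now state our main theorem.

\begin{theor}\label{thB}
Let $\mu$ be a non-zero product brace in $A$ satisfying the Jacobi identity. Then there are a compact connected oriented surface $\Sigma$, an isomorphism $\pi\cong\pi_1(\Sigma)$, and a number $\kappa\ne0$ such that $\mu=\kappa\,[-,-]_\Sigma$.
\end{theor}

Together with Section~\ref{braces}, these theorems imply the following.

\begin{corol}
The algebra $A$ has a quasi-Poisson pair with non-zero 2-brace if and only if $\pi$ is a non-trivial free product or a closed orientable surface group. It has a non-zero Poisson product brace if and only if $\pi$ is a free group or a closed orientable surface group.
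\end{corol}

The 2-bracket of a quasi-surface in \cite{Tu} is a product brace. When the fundamental group is a non-free free product, no other non-zero product brace can therefore remove the correction term in the Jacobi identity. All product braces on free products are described in Theorem~\ref{thC}.

\subsection{Remark}
Some hypothesis on $\pi$ is needed: any skew-symmetric form $B$ on $\ZZ^n$ gives the Poisson product brace $(x,y)\mapsto B(x,y)\,xy$. The product condition is needed in Theorem~\ref{thB}: the double Poisson bracket on the free group algebra with $\{\!\{a,b\}\!\}=1\otimes1$ on the two generators, see \cite{VdB}, gives a Poisson brace with $\mu(a,b)=|1|$. We do not classify the Poisson braces on free products that violate the product condition. For free products our proofs use only finite generation.

\section{One-ended groups and proof of Theorem~\ref{thA}}\label{oneend}

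\subsection{Free products}
Let $\pi=P*Q$. Let $\partial$ be the Fox derivative with $\partial(p)=p-1$ on $P$ and $\partial=0$ on $Q$, and let $\mu^m$ be the brace \eqref{foxbrace} with all $\partial_i=\partial$. Pick non-trivial $p\in P$, $q\in Q$ and put $x_i=p^iq^i$. Then $\Delta_\partial(x_i)=q^ip^i-p^iq^i$. Comparing cyclic words, we see that $|x_1\cdots x_m|$ has coefficient $(-1)^m$ in $\mu^m(x_1,\dots,x_m)$ for $m\ge2$, and that $|x_1x_2x_3|$ does not occur in $\mu^3(x_2,x_1,x_3)$. So $\mu^m\ne0$, and the skew-symmetric 2-brace $\mu^3(x,y,x_3)-\mu^3(y,x,x_3)$ is non-zero. This proves (i).

In the remaining cases $\pi$ is one-ended by Stallings' theorem. In (iii) it suffices to treat $m=2$, since we can fix the other variables.

\subsection{Groups other than surface groups}
We use the following part of the decomposition theorem of Scott and Swarup \cite[Chapter 10]{SS}. A one-ended finitely presented group $\pi$ acts minimally and without inversions on a tree, possibly a point, with this property. Every two-ended subgroup $H$ such that $H\backslash\Gamma$ has at least two ends fixes a vertex of one of three types:
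\begin{itemize}
\item its stabilizer is two-ended;
\item its stabilizer is finite-by-Fuchsian and the incident edge groups are two-ended;
\item its stabilizer is the commensurator of a two-ended subgroup.
\end{itemize}

\begin{lemma}\label{twoqm}
If $\pi$ is one-ended and is not a closed surface group, then there are non-zero homogeneous quasimorphisms $\varphi_1,\varphi_2$ such that every $h\in\pi$ with $\varphi_1(h)\varphi_2(h)\ne0$ is loxodromic and inessential.
\end{lemma}

\begin{proof}
Take $\varphi_1$ from (H4). If $Z(h)\backslash\Gamma$ has one end for all loxodromic $h$, take $\varphi_2=\varphi_1$ and apply Lemma~\ref{inner}.

Otherwise a loxodromic element fixes a vertex $v$ of one of the three types. In the third type the stabilizer is cyclic, by (H1) and by (H3) applied to the stabilizer. The tree is not a point, since $\pi$ is neither cyclic nor a closed surface group. So there is an edge at $v$, and its stabilizer is cyclic. Collapse all edges outside its orbit, and let $\varphi_2$ be given by Lemma~\ref{brooks}. If $\varphi_1(h)\varphi_2(h)\ne0$, then $h$ is loxodromic and fixes no vertex of the tree. Hence $Z(h)\backslash\Gamma$ has one end, and Lemma~\ref{inner} applies.
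\end{proof}

There is $z$ with $\varphi_1(z)\varphi_2(z)\ne0$. Indeed, if $\varphi_1(a)\ne0$ and $\varphi_2(b)\ne0$, then one of $a$, $b$, $a^nb^n$ with $n$ large will do. Passing to a root, we take $z$ primitive.

Let $\mu$ be a 2-brace, fix $x,y\in\pi$, and suppose that a class $|w|$ occurs in $\mu(x,yz^n)$. Since $\mu(x,-)$ is a weak derivation, $w\sim hyz^n$, where $h$ lies in a finite union of conjugacy classes independent of $n$. So both $\varphi_i(w)$ are within a bounded distance of $n\varphi_i(z)$. Since $\mu(-,yz^n)$ is a weak derivation, we also have $w\sim h'x$, where $h'$ is not inessential. Then $\varphi_i(h')=0$ for some $i$, and $\varphi_i(w)$ is bounded independently of $n$. For large $n$ these two conclusions are incompatible. Thus $\mu(x,yz^n)=0$ for large $n$, and $\mu=0$ by Lemma~\ref{vanish}(b).

\subsection{Non-orientable surfaces}
Let $\pi$ be the group of a closed non-orientable hyperbolic surface, with orientation character $\epsilon:\pi\to\{\pm1\}$. We take $S=\Gamma$. If $\epsilon(h)=-1$, then $Z(h)\backslash\mathbb H^2$ is an open M\"obius band. It has one end, so $h$ is inessential. Hence weak derivations preserve the grading of $\check A$ by $\epsilon$. For a 2-brace $\mu$ this gives $\mu(x,y)=0$ whenever $\epsilon(x)\ne\epsilon(y)$. Lemma~\ref{vanish}(b), applied to a primitive $z$ with $\epsilon(z)=-1$, gives $\mu=0$. This completes the proof of (iii).

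\subsection{Orientable surfaces}
Let $\Sigma$ be a closed oriented hyperbolic surface with group $\pi$. For $h\ne1$, the graph $Z(h)\backslash\Gamma$ has two ends, and the function \eqref{goldcoef} has different values at them. A derivation supported on $\{1\}$ is given by a homomorphism $\xi:\pi\to\CC$. So by Lemma~\ref{inner}, every weak derivation has the form
\begin{equation}\label{weakform}
|y|\mapsto[u,y]_\Sigma+\xi(y)\,|y|\qquad\text{with } u\in\check A .
\end{equation}

Let $\mathcal M_n$ be the moduli space of irreducible representations $\pi\to GL_n(\CC)$. It is a complex symplectic manifold with $\{\tr x,\tr y\}=\tr[x,y]_\Sigma$, and the trace functions provide local coordinates at each point, see \cite{Go1}, \cite{Go2}. The variety of all representations $\pi\to GL_n(\CC)$ is irreducible \cite{RBC}. So $\mathcal M_n$ is connected and the irreducible representations are dense.

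\begin{lemma}\label{jets}
Every 2-jet of a holomorphic function at a point of $\mathcal M_n$ is the jet of $\tr a$ for some $a\in A$.
\end{lemma}

\begin{proof}
The argument goes back to Artin \cite{Ar}. Let $J$ be the algebra of 2-jets at the point. A local holomorphic family of representatives gives a homomorphism $A\to\Mat_n(J)$. By Burnside's theorem its image $B$ maps onto $\Mat_n(\CC)$, with nilpotent kernel. By the Wedderburn--Malcev theorem, we may conjugate so that $B\supset\Mat_n(\CC)$. Then $B=\Mat_n(J_0)$ for a subalgebra $J_0\subset J$. The space $\tr B=J_0$ contains the jets of local coordinates, so $J_0=J$.
\end{proof}

The weak derivation \eqref{weakform} acts on the trace functions as a symplectic vector field on $\mathcal M_n$. Indeed, its first term is Hamiltonian. Its second term generates the flow $\rho\mapsto e^{t\xi}\rho$, which preserves the Poisson bracket because $[-,-]_\Sigma$ is graded by $H_1(\Sigma)$.

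Let $\mu$ be a 2-brace and let $\Pi$ be the Poisson tensor of $\mathcal M_n$. For each $x\in\check A$ we obtain a unique closed 1-form $\alpha_x$ such that $\tr\mu(x,y)=\Pi(\alpha_x,d\tr y)$ for all $y$. The map $\mu(-,y)$ also acts as a vector field, so the value of $\alpha_x$ at a point depends only on the value of $d\tr x$ there. Thus $\alpha_x=R(d\tr x)$ for a holomorphic endomorphism $R$ of the cotangent bundle. By Lemma~\ref{jets}, the form $R(df)$ is closed for every local holomorphic function $f$. Applying this to $f$ and $f^2$, we get $df\wedge R(df)=0$. So $R$ is multiplication by a function $\kappa_n$. Then $d\kappa_n\wedge df=0$ for all $f$, and $\kappa_n$ is constant.

By density, $\tr\mu(x,y)=\kappa_n\tr[x,y]_\Sigma$ on all $n$-dimensional representations. Evaluating at the trivial representation on two loops with intersection number $1$, we see that $\kappa_n=\kappa$ is independent of $n$. The group $\pi$ is conjugacy separable \cite{St}, so the characters of its finite quotients separate the elements of $\check A$. Hence $\mu=\kappa[-,-]_\Sigma$.

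Finally, a 3-brace must have the form $\mu(x,y,t)=\kappa(t)[x,y]_\Sigma=\kappa'(x)[y,t]_\Sigma$. If some $\kappa(t)\ne0$, then $[-,y]_\Sigma$ has rank at most one for all $y$. This is false: $[a^k,b]_\Sigma=\pm k|a^kb|$ for simple loops $a,b$ crossing once. So all $m$-braces with $m\ge3$ vanish. This proves (ii). \qed

\section{Linking of ends}\label{linking}

From now on $\pi$ is a non-trivial free product, and $S$ is the Bass--Serre tree of a decomposition into two factors. The action on $S$ is acylindrical and non-elementary.

\subsection{Ends}\label{ends}
Let $E$ be the space of ends of $\Gamma$ and let $\overline\pi=\pi\sqcup E$ be the end compactification. The following facts are standard, see \cite{Bo} and \cite[Sections 20, 21]{Wo}. The space $E$ is a Cantor set in which all orbits are dense. The action on $\overline\pi$ is a \emph{convergence action}: any sequence of distinct elements has a subsequence converging to a constant map, uniformly on compact subsets of the complement of a point. In particular, $\pi$ acts properly on the space of triples of distinct ends.

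Each edge of $S$ cuts $\overline\pi$ into two clopen sets. So for loxodromic $x$ the \emph{poles} $x^\pm=\lim x^{\pm n}\in E$ are distinct, and non-commuting loxodromic elements have no common poles. The maps $x^n$ converge to $x^+$ away from $x^-$. If $x,y$ are loxodromic and do not commute, then $x^ny^n$ is loxodromic for large $n$, and its pair of poles tends to $(y^-,x^+)$. Therefore the pairs $(x^-,x^+)$ are dense in $E\times E$.

\begin{lemma}\label{test}
There is a finite union $\mathcal Z$ of conjugacy classes of primitive loxodromic elements such that any locally constant function $F$ on $E$ with $F(z^-)=F(z^+)$ for all $z\in\mathcal Z$ is constant.
\end{lemma}

\begin{proof}
Take a primitive loxodromic $z$ and multiply the generators of $\pi$ by a high power of $z$. Adding $z$ itself, we get loxodromic generators $s_1,\dots,s_k$. For each $i<j$, at least one of $s_is_j$, $s_is_j^{-1}$ is loxodromic; add it to the list. Let $\mathcal Z$ consist of the conjugates of the primitive roots of the listed elements.

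Suppose that $F$ is not constant. A level set of $F$ is then the set of ends of an infinite set $W\subset\pi$ with infinite complement and finite edge boundary. Let $s$ be a listed element. Only finitely many cosets $g\langle s\rangle$ meet both $W$ and its complement. Each of them lies in $W$ or in its complement up to a finite set, because $F(gs^-)=F(gs^+)$. Thus $W$ differs by a finite set from a union of cosets $g\langle s\rangle$.

The relative Stallings theorem \cite{Sw}, \cite[Chapter IV]{DD} says that in this situation $\pi$ acts on a tree without a global fixed point, so that each listed element fixes a vertex. By Serre's lemma \cite[I.6.5]{Se}, the fixed subtrees of the $s_i$ meet pairwise and so have a common point. This is a contradiction.
\end{proof}

\subsection{Linking numbers}

\begin{lemma}\label{class}
Let $z$ be a primitive loxodromic element, $a\in\pi$, and $C$ a loxodromic conjugacy class. For all sufficiently large $n$, every $b\in C$ with $bz^n\sim az^n$ has the form $z^iaz^{-i}$.
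\end{lemma}

\begin{proof}
Take $o$ on the axis of $z$ and let $\|\cdot\|$ denote translation length. If the axes of $b$ and $z$ are at distance $D>0$, then $\|bz^n\|=\|b\|+n\|z\|+2D$. On the other hand $\|az^n\|\le\operatorname{dist}(o,ao)+n\|z\|$. So $D$ is bounded. After conjugation by a power of $z$, the element $b$ moves $o$ by at most $\|b\|+2D+2\|z\|$. Now apply Lemma~\ref{high}.
\end{proof}

Let $d$ be a derivation supported on the class of a loxodromic element $x$. The jumps of $f_x$ accumulate only at $x^\pm$. So $f_x$ extends to a locally constant function on $\overline\pi\setminus\{x^\pm\}$, and \eqref{coc} remains valid when $g'$ is an end. By \eqref{lambda},
$$\lambda_d(x,y)=f_x(y^+)-f_x(y^-)$$
for any loxodromic $y\notin Z(x)$. This number is invariant under simultaneous conjugation of $x$ and $y$.

\begin{lemma}\label{zero}
If $f_x$ is constant on $E\setminus\{x^\pm\}$, then $\check d=0$.
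\end{lemma}

\begin{proof}
By \eqref{coc}, the same holds for $f_h$ for every $h\sim x$, and $f_h$ vanishes on $Z(h)$. So for loxodromic $y$, the numbers $f_h(y)$ sum to zero over each $\langle y\rangle$-orbit. Thus $\check d\,|y|=0$, and Lemma~\ref{vanish}(b) applies.
\end{proof}

We now fix a product brace $\mu$.

\begin{lemma}\label{support}
For loxodromic $x$, the weak derivation $\mu(x,-)$ is induced by a derivation supported on the class $C$ of $x$.
\end{lemma}

\begin{proof}
Let $d$ induce $\mu(x,-)$ and put $d'=d-d^C$. Let $z$ be a primitive loxodromic element. By the product condition, $\check d'|z^n|$ is a combination of classes $|bz^n|$ with $b\in C$. By \eqref{power}, it is also a combination of classes $|az^n|$ with $a$ in a fixed finite set disjoint from $C$. By Lemma~\ref{class} it vanishes for large $n$. Lemma~\ref{vanish} now gives $\check d'=0$.
\end{proof}

Choose such a derivation $d_x$ for each loxodromic class $|x|$. From now on $f_x$ denotes the coefficient of $d_x$ at $x$. For non-commuting loxodromic $x,y$ define the \emph{linking number}
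$$\ell(x,y)=\big(f_x(y^+)-f_x(y^-)\big)/e(x).$$

\begin{lemma}\label{skew}
If $y$ is primitive and $m$ is large, then the coefficient of $|xy^m|$ in $\mu(x,y^m)$ is $m\,e(x)\,\ell(x,y)$. The number $\ell(x,y)$ depends only on the ordered pairs of poles of $x$ and $y$, and $\ell(x,y)=-\ell(y,x)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{power}, \eqref{lambda}, and Lemma~\ref{class}.

We compute the coefficient of the same class in $\mu(y^m,x)=\sum_{k\sim y^m}f_k(x)|kx|$. Let $k=gy^mg^{-1}$. By Lemma~\ref{class}, $kx\sim xy^m$ if and only if $g\in Z(x)\langle y\rangle$, that is, $k$ is conjugate to $y^m$ by an element of $Z(x)$. These $k$ form $e(x)$ free orbits of $\langle x\rangle$, and each orbit contributes $m\,\ell(y^m,x)$. As $\mu$ is skew-symmetric,
$$\ell(x,y)=-\ell(y^m,x)\quad\text{for all large } m .$$
The right-hand side depends on $x$ only through its poles, hence so does the left-hand side. In particular $\ell(y^m,x)=\ell(y,x)$, and the lemma follows.
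\end{proof}

Thus $\ell$ is independent of the choices and depends linearly on $\mu$. It also determines $\mu$. Indeed, if $\ell=0$, then $\mu(x,-)=0$ for loxodromic $x$ by the density of poles and Lemma~\ref{zero}. Lemma~\ref{vanish}(b), applied in the first variable, gives $\mu=0$.

For primitive $x$ and $n\ge1$, the function $f_{x^n}-nf_x$ is constant on $E\setminus\{x^\pm\}$. By Lemma~\ref{zero} we may replace $d_{x^n}$ with the derivation $g\mapsto n\sum_{h\sim x}f_h(g)\,h^ng$. We do so, and then
\begin{equation}\label{homog}
f_{x^n}=nf_x .
\end{equation}

\subsection{Extension to all ends}

\begin{lemma}\label{extend}
There is a unique locally constant function $\ell(a,a';b,b')$, defined for ends with $\{a,a'\}\cap\{b,b'\}=\emptyset$, such that $\ell(x,y)=\ell(x^-,x^+;y^-,y^+)$. It is $\pi$-invariant and satisfies
$$\ell(a,a';b,b')=-\ell(b,b';a,a'),\qquad \ell(a,a';b,b')+\ell(a,a';b',b'')=\ell(a,a';b,b'').$$
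\end{lemma}

\begin{proof}
Let $E=U\sqcup K$ be a partition into non-empty clopen sets. We first show that the functions $f_x|_U$, for primitive $x$ with both poles in $K$, span a finite-dimensional space.

Let $U$ be the set of ends of a set $W\subset\pi$, and let $B\subset\Gamma$ be a finite connected subgraph containing the edge boundary of $W$. For $z$ in the set $\mathcal Z$ of Lemma~\ref{test}, choose a connected $Z(z)$-invariant subgraph $N_z$ that is finite modulo $Z(z)$ and contains the jumps of $f_z$. We do this so that $N_{gzg^{-1}}=gN_z$. Only finitely many $N_z$ meet $B$; call these $z$ exceptional. For any other $z$ there are two cases. If $N_z$ misses $W$, then both poles of $z$ lie in $K$. If $N_z$ lies in $W$, then both poles lie in $U$. In this case $f_z$ is constant on the connected graph $B\cup(\Gamma\setminus W)$, and hence on $K$.

Let $x$ be primitive with poles in $K$, and let $F$ equal $f_x$ on $U$ and $0$ on $K$. Then $F(z^+)=F(z^-)$ for all non-exceptional $z\in\mathcal Z$. This is clear in the first case. In the second,
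$$F(z^+)-F(z^-)=\ell(x,z)=-\ell(z,x)=f_z(x^-)-f_z(x^+)=0 .$$
By Lemma~\ref{test}, the locally constant functions with this property form a finite-dimensional space, as claimed.

Consequently $U$ has a finite clopen partition on whose parts all these $f_x$ are constant. The same holds with $U$ and $K$ exchanged. By skew-symmetry, for $x^\pm\in K$ and $y^\pm\in U$ the number $\ell(x,y)$ depends only on the parts containing the four poles. The lemma now follows from the density of the pairs of poles.
\end{proof}

\subsection{The cocycle}
For distinct ends $a,b,c$ pick a fourth end $t$ and put
$$\Omega(a,b,c)=\ell(a,b;t,c)+\ell(b,c;t,a)+\ell(c,a;t,b).$$
Since $\ell$ is additive in both pairs, this does not depend on $t$. The function $\Omega$ is alternating, locally constant, and $\pi$-invariant. Computing $\Omega(a,b,c')$ with $t=c$ and $\Omega(a,b,c)$ with $t=c'$, we find
\begin{equation}\label{diff}
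\Omega(a,b,c')-\Omega(a,b,c)=2\,\ell(a,b;c,c').
\end{equation}
The skew-symmetry of $\ell$ now says that $\Omega$ is a cocycle:
\begin{equation}\label{cocycle}
\Omega(a,b,c)=\Omega(t,a,b)+\Omega(t,b,c)+\Omega(t,c,a).
\end{equation}

\section{Cyclic orders and proof of Theorem~\ref{thB}}\label{orders}

We keep the notation of Section~\ref{linking} and assume that $\mu$ is non-zero and satisfies the Jacobi identity.

\subsection{The six-point identity}

\begin{lemma}\label{six}
Let $a,a',b,b',c,c'$ be distinct ends and put $\Psi(t)=\ell(a,a';b',t)\,\ell(b,b';a,t)$. Then
$$\ell(a,a';b,b')\,\ell(b,a';c,c')+\Psi(c')-\Psi(c)=0 .$$
\end{lemma}

\begin{proof}
By density, we may assume that $(a,a')$, $(b,b')$, $(c,c')$ are the pairs of poles $(x^-,x^+)$, $(y^-,y^+)$, $(z^-,z^+)$ of primitive loxodromic elements. Choose small disjoint clopen neighborhoods $V_x^\pm,V_y^\pm\subset\overline\pi$ of $x^\pm,y^\pm$ missing the closure of $\langle z\rangle$. We require $f_x$ to be constant on each of $V_y^\pm$, and $f_y$ on each of $V_x^\pm$. Put $u=x^n$, $v=y^m$, $w=uv$, where $n$ is large and $m$ is large compared to $n$. Then $u^{\pm1}$ maps the complement of $V_x^\mp$ into $V_x^\pm$, and similarly for $v$. For $g\in\langle z\rangle$ and $j\ge1$ it follows that
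\begin{equation}\label{ping}
w^jg\in V_x^+,\quad u^{-1}w^jg\in V_y^+,\quad w^{-j}g\in V_y^-,\quad vw^{-j}g\in V_x^- .
\end{equation}
So $w^+\in V_x^+$, $w^-\in V_y^-$, and $\ell(w,z)=\ell(b,a';c,c')$.

By Lemma~\ref{high}, an element of $Z(w)$ has the form $y^iw^j$. Here $y^i$ commutes with $u$, so $i=0$. Thus $w$ is primitive. Put $u_j=w^juw^{-j}$ and $v_j=w^jvw^{-j}$. Suppose that $w=hk$ with $h\sim u$ and $k\sim v$. By Lemma~\ref{class}, the pair $(h,k)$ is conjugate to $(u,v)$, and the conjugating element commutes with $w$. Hence $(h,k)=(u_j,v_j)$ for a unique $j$. Likewise, the factorizations $w=kh$ are given by $(k,h)=(v_{j+1},u_j)$.

Consider the derivation $d=d_ud_v-d_vd_u$. The Leibniz rule gives
$$d(g)g^{-1}=\sum_{h\sim u,\ k\sim v}\Big(f_k(g)\big(f_h(k)-f_h(g)\big)\,hk-f_h(g)\big(f_k(h)-f_k(g)\big)\,kh\Big).$$
So the coefficient of $d$ at $w$ is
$$\phi(g)=\sum_{j\in\ZZ}\Big(f_{v_j}(g)\big(f_{u_j}(v_j)-f_{u_j}(g)\big)-f_{u_j}(g)\big(f_{v_{j+1}}(u_j)-f_{v_{j+1}}(g)\big)\Big).$$
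Let $g\in\langle z\rangle$. By \eqref{coc}, $f_{u_j}(g)=f_u(w^{-j}g)-f_u(w^{-j})$, and this difference does not change when both arguments are multiplied by $u^{-1}$ on the left. By \eqref{ping} and \eqref{homog} it vanishes for $j\ne0$. In the same way $f_{v_j}(g)=0$ for $j\ne0$. Also $v_1=uvu^{-1}$, so $f_{v_1}(u)=-f_v(u^{-1})$. Therefore, on $\langle z\rangle$,
\begin{align*}
\phi(g)&=f_v(g)\big(f_u(v)-f_u(g)\big)+f_u(g)f_v(u^{-1})\\
&=-nm\,\big(f_x(g)-f_x(y^+)\big)\big(f_y(g)-f_y(x^-)\big)+\text{const}.
\end{align*}
This gives $\lambda_d(w,z)=-nm\,(\Psi(c')-\Psi(c))$.

By the Jacobi identity, $\check d=\mu(\mu(u,v),-)$. For large $m$, all classes occurring in $\mu(u,v)$ are loxodromic, by \eqref{power} and Lemma~\ref{high}. The class $|w|$ has coefficient $nm\,\ell(x,y)$ by Lemma~\ref{skew}. So $\check d$ is also induced by a derivation whose coefficient at $w$ is $nm\,\ell(x,y)f_w$. Lemma~\ref{vanish}(a) gives $\lambda_d(w,z)=nm\,\ell(x,y)\,\ell(w,z)$. Comparing the two values proves the lemma.
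\end{proof}

\subsection{The cyclic order}
We solve this equation by completing the square, as in the classical Frobenius--Stickelberger relation for the Weierstrass $\zeta$-function.

\begin{lemma}\label{square}
The function $\Omega^2$ is a non-zero constant.
\end{lemma}

\begin{proof}
Take six ends as in Lemma~\ref{six} and a seventh end $t_0$. Put $\omega(p,q)=\Omega(t_0,p,q)$ and extend $\omega$ bilinearly to formal differences. By \eqref{diff} and \eqref{cocycle}, we have $2\ell(p,p';q,q')=\omega(p'-p,q'-q)$. So Lemma~\ref{six} says that
$$\Theta(t)=\omega(a'-a,b'-b)\,\omega(a'-b,t)+\omega(a'-a,t-b')\,\omega(b'-b,t-a)$$
has the same value at $c$ and $c'$. Put
$$Q(t)=\Omega(a,b,t)^2+\Omega(a',b',t)^2-\Omega(a,b',t)^2-\Omega(a',b,t)^2 ,$$
and write $\alpha,\alpha',\beta,\beta'$ for $\omega(a,t),\omega(a',t),\omega(b,t),\omega(b',t)$. Expand $Q$ using $\Omega(a,b,t)=\omega(a,b)+\beta-\alpha$ and the three similar formulas. Up to terms independent of $t$, both $\Theta(t)$ and $-Q(t)/2$ equal
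$$(\alpha'-\alpha)(\beta'-\beta)+\alpha'\omega(a',b'-b)-\alpha\,\omega(a,b'-b)-\beta'\omega(a'-a,b')+\beta\,\omega(a'-a,b).$$
Thus $Q(c)=Q(c')$. In other words, the symmetric locally constant function $H(a,b)=\Omega(a,b,c')^2-\Omega(a,b,c)^2$ satisfies
$$H(a,b)+H(a',b')=H(a,b')+H(a',b).$$

Given $a,b,c,c'$, choose $b'$ close to $a$ and $a'$ close to $b$. The left-hand side is then $2H(a,b)$. By Lemma~\ref{extend}, $\ell(a,b';c,c')=\ell(a,a;c,c')=0$, so $H(a,b')=0$ by \eqref{diff}. Similarly $H(a',b)=0$. Hence $H=0$, and the symmetric function $\Omega^2$ is constant. It is non-zero because $\Omega$ determines $\ell$ and $\ell$ determines $\mu$.
\end{proof}

Write $\Omega^2=\kappa^2$. Then $\Omega/\kappa$ is an alternating cocycle with values $\pm1$, that is, a cyclic order on $E$. This order is $\pi$-invariant and its intervals $I(a,b)=\{t: \Omega(a,t,b)=\kappa\}$ are open.

\begin{lemma}\label{circle}
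There are an orientation-preserving convergence action of $\pi$ on $S^1$ and a continuous equivariant surjection $\theta:E\to S^1$ with fibers of at most two points. The map $\theta$ preserves the cyclic order of any three ends with distinct images.
\end{lemma}

\begin{proof}
Choose a non-atomic probability measure $\nu$ of full support on $E$. Define $\theta:E\to\RR/\ZZ$, up to a constant, by $\theta(b)-\theta(a)=\nu(I(a,b))$ for $a\ne b$. It has the stated monotonicity. It is continuous by dominated convergence, since $\Omega$ is locally constant. Distinct ends $a,b$ have the same image exactly when $I(a,b)$ or $I(b,a)$ is empty. Among three ends with the same image one would be isolated, so the fibers have at most two points.

The image of $\theta$ is closed. If it had a complementary arc from $\theta(a)$ to $\theta(b)$, then $I(a,b)$ would have positive measure and lie in two fibers. So $\theta$ is onto. The group $\pi$ permutes the fibers and hence acts on the circle by orientation-preserving homeomorphisms. If $g_n$ converges to $b$ away from $a$ on $E$, then it converges to $\theta(b)$ away from $\theta(a)$ on the circle. So this is a convergence action.
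\end{proof}

\subsection{Proof of Theorem~\ref{thB}}
If $\pi$ is not a free product, the claim follows from Theorem~\ref{thA}. Otherwise consider the action of Lemma~\ref{circle}. Its kernel is finite, hence trivial. By the convergence group theorem \cite{Tk}, \cite{Gab}, \cite{CJ}, a faithful orientation-preserving convergence action on the circle is topologically conjugate to the boundary action of a Fuchsian group. We obtain an oriented surface $\mathbb H^2/\pi$, which is the interior of a compact surface $\Sigma$ with fundamental group $\pi$.

Let $\ell_\Sigma$ be the linking function of the product brace $[-,-]_\Sigma$. Suppose that the poles of loxodromic $x,y$ have four distinct images under $\theta$. Then $x,y$ are hyperbolic isometries whose axes end at these images. By \eqref{goldcoef}, $\ell_\Sigma(x,y)$ is the intersection number of the axes. It is read off from the cyclic order:
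$$\ell_\Sigma(x,y)=\frac{\Omega(x^-,x^+,y^+)-\Omega(x^-,x^+,y^-)}{2\kappa}=\frac{\ell(x,y)}{\kappa}.$$
Such quadruples of poles are dense, so $\ell=\kappa\,\ell_\Sigma$ by Lemma~\ref{extend}. A product brace is determined by its linking function. Hence $\mu=\kappa\,[-,-]_\Sigma$. \qed

\appendix

\section{Product braces and gates}

We describe all product braces when $\pi$ is a finitely generated torsion-free non-trivial free product.

\subsection{Gates of a Grushko decomposition}
Write $\pi=P_1*\dots*P_k*F$ with $P_i$ one-ended and $F$ free. Realize $\pi$ by a wedge of circles whose base point is joined by edges to spaces with fundamental groups $P_1,\dots,P_k$. Let $T$ be the corresponding Bass--Serre tree, with a base vertex $o$. The space $E$ consists of the ends of $T$ and the vertices of $T$ of infinite valence, and its topology is generated by the half-trees. The indicator functions of the half-trees span the space $\mathcal C$ of locally constant functions on $E$.

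Let $\phi$ be such an indicator function. The formula
$$\partial_\phi(x)=\sum_{g\in\pi}\big(\phi(g^{-1}xo)-\phi(g^{-1}o)\big)\,g$$
counts with signs the passages of the loop $x$ through the midpoint of an edge. It is the Fox derivative of a based gate in the sense of \cite[Appendix]{Tu}. Write $\Delta_\phi=\Delta_{\partial_\phi}$. Two half-trees give a product brace
$$\mu_{\phi,\psi}(x,y)=|\Delta_\phi(x)\Delta_\psi(y)|-|\Delta_\psi(x)\Delta_\phi(y)| .$$

\begin{theor}\label{thC}
Every product brace in $A$ is a finite linear combination of the braces $\mu_{\phi,\psi}$.
\end{theor}

\subsection{Proof of Theorem~\ref{thC}}
Let $\ell$ and $\Omega$ be associated with a product brace as in Section~\ref{linking}. Let $E^{(j)}$ be the space of $j$-tuples of distinct ends.

\begin{lemma}\label{cocompact}
The support of $\Omega$ in $E^{(3)}$ is compact modulo $\pi$.
\end{lemma}

\begin{proof}
Each triple has a median vertex in $T$, and there are finitely many orbits of vertices. The triples with a given median of finite valence form a compact set. Let $v$ be a vertex of infinite valence, with one-ended stabilizer $P$. The branches at $v$ are permuted simply transitively by $P$. This gives an equivariant map $\rho:E\setminus\{v\}\to P$ with compact open fibers. Fix a word metric on $P$.

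We have $\ell(v,v;b,b')=0$. By local constancy, compactness, and invariance, there is $r$ with the following property. If $\rho(b),\rho(b')$ are equal or adjacent and lie outside the $r$-ball about $\rho(a)$, then $\ell(v,a;b,b')=0$, that is, $\Omega(v,a,b)=\Omega(v,a,b')$. As $P$ is one-ended, there is $R$ such that any two points outside an $R$-ball are connected outside the concentric $r$-ball. Call $a,b$ \emph{distant} if $\rho(a),\rho(b)$ are more than $R$ apart. Then $\Omega(v,a,b)$ is the same for all $b$ distant from $a$, and similarly in the other variable. For distant $a,b$, choose $t$ distant from both. We get
$$\Omega(v,a,b)=\Omega(v,t,b)=\Omega(v,t,a)=\Omega(v,b,a),$$
so $\Omega(v,a,b)=0$. By \eqref{cocycle}, a triple with median $v$ on which $\Omega\ne0$ contains two non-distant ends other than $v$. Such triples form a compact set modulo $P$.
\end{proof}

Let $L_j=\Lambda^j\mathcal C$ be the space of alternating locally constant functions on $E^j$, and let $N_j=\Lambda^j(\mathcal C/\CC)$. Exterior multiplication by $1$ is the coboundary $\delta:L_j\to L_{j+1}$, and it gives exact sequences
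$$0\to N_{j-1}\to L_j\to N_j\to0 .$$
The elements of $L_j$ are exactly the alternating locally constant functions with compact support in $E^{(j)}$. For $j\ge3$ the action of $\pi$ on $E^{(j)}$ is free and proper, so it has a clopen fundamental domain. Hence $L_j$ is a projective $A$-module. Moreover, summation over $\pi$ identifies $H_0(\pi;L_j)$ with the invariant alternating locally constant functions on $E^{(j)}$ whose support is compact modulo $\pi$. By Lemma~\ref{cocompact} and \eqref{cocycle}, $\Omega$ is an element of $H_0(\pi;L_3)$ with zero image in $H_0(\pi;L_4)$.

The kernel of $H_0(\pi;N_3)\to H_0(\pi;L_4)$ is
$$H_1(\pi;N_4)\cong H_2(\pi;N_5)\cong\bigoplus_iH_2(P_i;N_5).$$
As a $P_i$-module, $\mathcal C/\CC$ consists of the functions vanishing at the end fixed by $P_i$, and it is free. So its exterior power $N_5$ is projective over $\CC[P_i]$, and the kernel vanishes. Thus $\Omega$ has zero image in $H_0(\pi;N_3)$ and comes from $H_0(\pi;N_2)$. This means that $\Omega=\sum_{g\in\pi}g\cdot\delta\omega$ for some $\omega\in L_2$. By \eqref{diff},
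\begin{equation}\label{sumform}
2\,\ell(x,y)=\sum_{g\in\pi}\omega(gx^+-gx^-,\,gy^+-gy^-).
\end{equation}

For primitive loxodromic $y$, a telescoping sum gives
$$\Delta_\psi(y^m)=m\sum_{k\sim y}\big(\psi(k^+)-\psi(k^-)\big)\,k^m .$$
By Lemmas~\ref{class} and~\ref{skew}, the linking function of $\mu_{\phi,\psi}$ is therefore the right-hand side of \eqref{sumform} with $\omega=\phi\otimes\psi-\psi\otimes\phi$. These elements span $L_2$, and a product brace is determined by its linking function. The theorem follows. \qed

\end{document}
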